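# Exact inversion of wave traces on arbitrary convex domains, with shape-independent bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Haltmeier showed that back-projecting the Neumann trace of a wave from the boundary of a smooth convex domain gives $f-Kf$, where $f$ is the initial datum and $K$ is an explicit integral operator. They asked whether $I-K$ is invertible. We prove that in dimensions two and three, $K$ is skew-adjoint on $L^2(\Omega)$ and bounded by an absolute constant for every bounded convex domain $\Omega$. In the plane the constant is at most $\pi/2$. No smoothness is needed, and the bound holds up to the boundary. One fixed series therefore inverts the data on all these domains, at a geometric rate independent of the domain. In every dimension we obtain an exact inversion series for compactly supported data on any bounded convex domain.

## 1. Introduction

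Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex open set with outer normal $\nu$, defined almost everywhere. For $f\in C_c^\infty(\Omega)$, let $u_f$ and $v_f$ solve the wave equation in $\mathbb R^n$ with initial data $(f,0)$ and $(0,f)$. In photoacoustic tomography one wants to recover $f$ from $\partial_\nu u_f$ on $\partial\Omega\times(0,\infty)$. The back-projection of [DH1] is

$$
\mathcal Bh(x)=\begin{cases}\displaystyle\frac{(-1)^{(n-2)/2}}{2^{(n-2)/2}\pi^{n/2}}\int_{\partial\Omega}\int_{|x-z|}^\infty\frac{(\partial_tt^{-1})^{(n-2)/2}h(z,t)}{\sqrt{t^2-|x-z|^2}}\,dt\,d\sigma(z),&n\text{ even},\\[3mm]
\displaystyle\frac{(-1)^{(n-3)/2}}{(2\pi)^{(n-1)/2}}\int_{\partial\Omega}\big[(t^{-1}\partial_t)^{(n-3)/2}t^{-1}h\big](z,|x-z|)\,d\sigma(z),&n\text{ odd}.\end{cases}
$$

Define the remainder $K$ by
$$f=\mathcal B(\partial_\nu u_f)+Kf\quad\text{in }\Omega .$$

### Previous results

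For smooth $\partial\Omega$, the main theorems of Dreier and Haltmeier [DH1] give
$$
Kf(x)=\pm\frac1{2^{n+1}\pi^{n-1}}\int_\Omega\frac{(\partial_s^nA)(\theta,s)}{|x-y|^{n-1}}f(y)\,dy. \tag{1}
$$
Here $\theta=(y-x)/|y-x|$ and $s=\theta\cdot(x+y)/2$. The function $A$ is the Radon transform of $1_\Omega$ for odd $n$, and the Hilbert transform of this in $s$ for even $n$. The sign will not matter. The same operator appears for Dirichlet data in work of Natterer [Na] and Haltmeier [H]. It is compact on $L^2$ of each compact subset of $\Omega$ [H].

The remainder vanishes for ellipsoids. Agranovsky and Kunyansky [AK] proved that it vanishes for no other smooth bounded convex domain. Dreier and Haltmeier [DH2] later treated finite observation times, with the same remainder, and mixed data on balls. Invertibility of $I-K$ is posed as an open problem in [DH1]. I know of no earlier solution, and of no bound for $K$ that is uniform in the domain.

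For Dirichlet data there are other exact formulas on special surfaces, including certain polygons and polyhedra [Ku, P]. Eigenfunction expansions and time reversal apply to general domains [AgK, SU], but require solving boundary value problems in $\Omega$.

### New results

For an open set $D\subset\Omega$, put $K_Df=1_DKf$ for $f\in C_c^\infty(D)$. Unmarked norms are $L^2$ norms or the corresponding operator norms.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be any bounded convex open set. In each of the following cases, $K_D$ extends to a bounded skew-adjoint operator on $L^2(D)$.*

*(a) $n=2$ and $D=\Omega$. Then $\|K\|\le\pi/2$.*

*(b) $n=3$ and $D=\Omega$. Then $\|K\|\le C_3$, an absolute constant.*

*(c) $n\ge2$ and $\overline D\subset\Omega$. Then $\|K_D\|\le(1+4\lambda)^{n+2}$, where $\lambda=\operatorname{diam}D/\operatorname{dist}(D,\partial\Omega)$ may be computed with respect to any inner product on $\mathbb R^n$.*

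*(d) $n\ge2$, $D=\Omega$, and $\partial\Omega$ is smooth with positive Gauss curvature. Then $K$ is compact.*

**Theorem 2 (exact inversion).** *In each of these cases, let $\gamma\ge\|K_D\|$. Then $I-K_D$ is invertible on $L^2(D)$, and for $f\in C_c^\infty(D)$,*
$$
f=\frac1{1+\gamma^2}\sum_{j=0}^\infty\Big(\frac{\gamma^2I+K_D}{1+\gamma^2}\Big)^j\,1_D\mathcal B(\partial_\nu u_f). \tag{2}
$$
*The error after $m$ terms is at most $\big(\gamma^2/(1+\gamma^2)\big)^{m/2}\|f\|$. Moreover,*
$$
\|f\|\le\|\mathcal B(\partial_\nu u_f)\|_{L^2(D)}\le\sqrt{1+\gamma^2}\,\|f\|. \tag{3}
$$

Every $f\in C_c^\infty(\Omega)$ is covered by (c), so (2) is an exact inversion formula on every bounded convex domain in every dimension. It uses only the explicit free-space solution and back-projection operators. In the plane, $\gamma=\pi/2$ gives relative error at most $0.85^m$ for all convex domains and all $f$.

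**Corollary 3.** *Theorem 2 also holds for the following data.*

*(i) Dirichlet data: replace $\mathcal B(\partial_\nu u_f)$ by the universal back-projection $\nabla\cdot\mathcal B(\nu u_f)$, and $K$ by $-K$.*

*(ii) Mixed data $\partial_\nu u_f+bu_f$ with real $b\in L^\infty(\partial\Omega)$: replace $K$ by $K^bf=Kf-\mathcal B(bu_f)$. One has $\|K_D^b\|\le\|K_D\|+C_\Omega\|b\|_\infty$.*

Skew-symmetry is elementary, and the main work lies in (a) and (b). I do not claim that $\pi/2$ is optimal, and I have not computed $C_3$. A uniform bound up to the boundary for $n\ge4$ remains open.

## 2. Skew-symmetry and an interior estimate

Write $\langle f,g\rangle=\int f\bar g$. For $z\in\partial\Omega$, let $d_z(x)=(z-x)\cdot\nu(z)$, which is positive on $\Omega$. We use the Schrödinger evolution
$$
U_f(z,t)=e^{it\Delta}f(z)=(4\pi it)^{-n/2}\int e^{i|z-x|^2/4t}f(x)\,dx
$$
and the real quadratic form
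$$
Q(f)=-\int_0^\infty\!\!\int_{\partial\Omega}\partial_\nu|U_f|^2\,d\sigma\,dt .
$$
If $f$ is supported in a fixed compact subset of $\Omega$, integration by parts in $x$ gives
$$
|U_f(z,t)|\le C\|f\|_{H^{n+1}}\min(|t|,|t|^{-n/2}),\qquad z\in\partial\Omega. \tag{4}
$$

**Lemma 4.** *For $f,g\in C_c^\infty(\Omega)$,*
$$
\langle Kf,g\rangle=-\int_\Omega\int_0^\infty\Delta(u_f\bar v_g)\,dt\,dx=-\langle f,Kg\rangle, \tag{5}
$$
$$
2i\langle Kf,f\rangle=-\int_{\mathbb R}\operatorname{sgn}(t)\int_{\partial\Omega}\partial_\nu|U_f|^2\,d\sigma\,dt=Q(f)-Q(\bar f), \tag{6}
$$
$$
\int_0^\infty\!\!\int_{\partial\Omega}U_{d_zf}(z,t)\,\overline{U_f(z,t)}\,d\sigma(z)\frac{dt}t=\|f\|^2+iQ(f). \tag{7}
$$

*Proof.* On bounded sets, $u_f=O(t^{-n})$, $v_g=O(t^{1-n})$ and $U_f=O(|t|^{-n/2})$ for large times, together with all spatial derivatives.

The operator $\mathcal B$ is twice the adjoint of $g\mapsto v_g|_{\partial\Omega}$:
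$$
\langle\mathcal Bh,g\rangle=2\int_0^\infty\!\!\int_{\partial\Omega}h\bar v_g\,d\sigma\,dt .
$$
For the traces considered here, this follows from the classical formula for $v_g$ by integrating by parts in $t$ at each fixed $z$ [DH1, Propositions 3.3 and 4.3]. It needs no smoothness of the boundary. Green's formula and the wave equation give
$$
\int_0^\infty\!\!\int_{\partial\Omega}(\bar v_g\partial_\nu u_f-u_f\partial_\nu\bar v_g)=\int_\Omega\big[\bar v_g\partial_tu_f-u_f\partial_t\bar v_g\big]_0^\infty=\langle f,g\rangle. \tag{8}
$$
Subtracting and using the divergence theorem proves the first equality in (5). The second follows from $u_f\bar v_g+v_f\bar u_g=\partial_t(v_f\bar v_g)$.

For (6), put $\alpha(z,k)=(2\pi)^{-n}\int_{|\xi|=k}e^{iz\cdot\xi}\hat f(\xi)\,d\sigma(\xi)$. Then $u_f$, $v_f$ and $U_f$ are the integrals of $\alpha$ over $k>0$ against $\cos tk$, $k^{-1}\sin tk$ and $e^{-itk^2}$. Consequently
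$$
\int_0^\infty u_f\bar v_f\,dt=\int_0^\infty\overline{\alpha(z,l)}\ \mathrm{p.v.}\!\int_0^\infty\frac{\alpha(z,k)}{l^2-k^2}\,dk\,dl=\frac1{2i}\int_{\mathbb R}\operatorname{sgn}(t)|U_f|^2\,dt. \tag{9}
$$
Both equalities are Plancherel's formula for the Hilbert transform, in the variables $k$ and $k^2$ respectively. It applies because $\alpha$ is $O(k^{n-1})$ at zero and decreases rapidly. Insert (9) in (5) and use $|U_f(z,-t)|=|U_{\bar f}(z,t)|$.

Finally, $\frac d{dt}\int_\Omega|U_f|^2=-2\operatorname{Im}\int_{\partial\Omega}\bar U_f\partial_\nu U_f$ and $\partial_\nu U_f=\frac i{2t}U_{d_zf}$. These give the real part of (7). The imaginary part is the definition of $Q$. ∎

By (5), $\|K_D\|$ is the supremum of $|\langle Kf,f\rangle|$ over complex $f\in C_c^\infty(D)$ with $\|f\|=1$. Formula (5) also shows that, for fixed $f$, $\langle Kf,f\rangle$ is continuous under approximation of $\Omega$ from outside. **In proving (a) and (b) we may therefore assume that $\partial\Omega$ is smooth with positive curvature.**

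Let $\mathbb B$ denote the closed unit ball.

**Lemma 5.** *Let $c+E\mathbb B\subset\overline\Omega$, where $E$ is an invertible matrix. If $f\in C_c^\infty$ is supported in $c+rE\mathbb B$ with $0<r<1$, then*
$$
S_c(f):=\int_0^\infty\!\!\int_{\partial\Omega}|U_f|^2d_z(c)\,d\sigma\frac{dt}t\le\frac{\|f\|^2}{1-r},\qquad |Q(f)|\le\frac r{1-r}\|f\|^2 .
$$

*Proof.* Put $\xi(x)=E^{-1}(x-c)$. Since $d_z\ge0$ on the ellipsoid, $d_z(x)=d_z(c)(1-\eta(z)\cdot\xi(x))$ with $|\eta(z)|\le1$. By (7) and Cauchy–Schwarz, every $f\in C_c^\infty(\Omega)$ satisfies
$$
\big|S_c(f)-\|f\|^2-iQ(f)\big|\le S_c(f)^{1/2}\Big(\sum_jS_c(\xi_jf)\Big)^{1/2}. \tag{10}
$$
In particular, $S_c(f)\le2\|f\|^2+\sum_jS_c(\xi_jf)$.

Suppose that $|\xi|\le r$ on the support of $f$, and iterate this inequality $m$ times. By (4), the remainder $\sum S_c(\xi_{j_1}\cdots\xi_{j_m}f)$ is $O(m^{2n+2}r^{2m})$. Hence $S_c(f)\le2\|f\|^2/(1-r^2)$.

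Let $M<\infty$ be the best constant in $S_c(f)\le M\|f\|^2$ for such $f$. The right side of (10) is at most $Mr\|f\|^2$. Thus $M\le1+Mr$ and $|Q(f)|\le Mr\|f\|^2$. ∎

**Proof of Theorem 1(c).** Balls and distances in this proof refer to the chosen inner product. Let $\delta=\operatorname{dist}(D,\partial\Omega)$. Cover $D$ by $N\le(1+4\lambda)^n$ open balls of radius $\delta/2$ with centres $c_i\in D$, and fix $c\in D$. Then $d_z(c)\le(1+\lambda)d_z(c_i)$.

A partition of unity and Lemma 5 with $r=1/2$ give $S_c(f)\le2N(1+\lambda)\|f\|^2$ on $C_c^\infty(D)$. Apply (10) to the ball of radius $\delta$ about $c$, for which $|\xi|\le\lambda$ on $D$. This yields
$$|Q(f)|\le2N\lambda(1+\lambda)\|f\|^2\le(1+4\lambda)^{n+2}\|f\|^2.$$
Now use (6). ∎

## 3. A curvature formula

Lemma 5 degenerates near the boundary. To control that region we integrate by parts along $\partial\Omega$. The vector field used below is modelled on the Maggi–Rubinowicz transformation of diffraction theory [BW, §8.9].

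Fix $z\in\partial\Omega$ and a unit tangent vector $e$ at $z$. For $X=z-x$ and $Y=z-y$, put
$$
d_X=X\cdot\nu,\qquad a_X=X\cdot e,\qquad w_X=\sqrt{a_X^2+d_X^2},\qquad P=|X-Y|^2+4d_Xd_Y .
$$
Thus $\sqrt P$ is the distance from $y$ to the mirror image of $x$ in the tangent plane. For $d_X,d_Y>0$, define
$$
T_{z,e}(X,Y)=\frac{4(d_Xd_Y-a_Xa_Y)}P+\frac{8(a_Xd_Y+a_Yd_X)^2}{P^2}=-2L_XL_Y\log P, \tag{11}
$$
where $L=d\,\partial_a-a\,\partial_d$ generates rotations in the $(\nu,e)$-plane. The field $L_X$ has linear coefficients and length $w_X\ge d_X$, and $\sqrt P\ge d_X+d_Y$. Hence
$$
T(X,X)=\frac{w_X^2}{d_X^2},\qquad|\partial_X^\alpha\partial_Y^\beta T|\le C_{\alpha\beta}\frac{w_Xw_Y}P\,d_X^{-|\alpha|}d_Y^{-|\beta|}. \tag{12}
$$
Put $R=|X|^2-|Y|^2$ and $\Gamma=(4\pi|t|)^{-n}e^{iR/4t}$, so that $|U_f(z,t)|^2=\iint\Gamma f(x)\bar f(y)\,dx\,dy$.

**Lemma 6.** *Let $\partial\Omega$ be $C^{1,1}$, with principal curvatures $\kappa_j\ge0$ and principal directions $e_j$. For $f\in C_c^\infty(\Omega)$,*
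$$
Q(f)=\int_{\partial\Omega}\sum_j\kappa_j\int_0^\infty\!\!\iint\Gamma\,T_{z,e_j}f(x)\bar f(y)\,dx\,dy\,dt\,d\sigma(z), \tag{13}
$$
$$
i\langle Kf,f\rangle=\int_{\partial\Omega}\sum_j\kappa_j\,\tau_{z,e_j}(f)\,d\sigma(z), \tag{14}
$$
*where, with $s=1/(4t)$,*
$$
\tau_{z,e}(f)=\frac12\int_{\mathbb R}\operatorname{sgn}(t)\iint\Gamma\,T f(x)\bar f(y)\,dx\,dy\,dt=\frac1{8\pi^n}\int_{\mathbb R}\operatorname{sgn}(s)|s|^{n-2}\iint e^{isR}\,Tf(x)\bar f(y)\,dx\,dy\,ds .
$$

*Proof.* Fix $x,y\in\Omega$. Let $X',Y'$ be the tangential parts of $X,Y$, and put $\Sigma=d_X+d_Y$ and $\delta=d_X-d_Y$. Then $P=|X'-Y'|^2+\Sigma^2$. Consider the Lipschitz tangent field
$$
V(z)=\frac{d_YX'+d_XY'}P=\frac{\Sigma(X'+Y')-\delta(X'-Y')}{2P}.
$$
Differentiation along $e_j$ gives
$$\partial_jd_X=\kappa_ja_X,\qquad e_j\cdot\partial_jX'=1-\kappa_jd_X,\qquad\partial_jP=4\kappa_j(a_Xd_Y+a_Yd_X).$$
The two expressions for $V$ therefore give, respectively,
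$$
\operatorname{div}_{\partial\Omega}V=\frac{(n-1)\Sigma}P-\frac12\sum_j\kappa_jT_{z,e_j},\qquad2V\cdot(X-Y)=\frac{\Sigma R}P-\delta .
$$
Also $\nabla_z\Gamma=\frac i{2t}(X-Y)\Gamma$ and $\partial_t(t\Gamma)=(1-n-\frac{iR}{4t})\Gamma$. Combining these,
$$
\operatorname{div}_{\partial\Omega}(\Gamma V)+\frac\Sigma P\,\partial_t(t\Gamma)=-\frac12\Big(\partial_\nu\Gamma+\Gamma\sum_j\kappa_jT_{z,e_j}\Big).
$$
Integrate against $f(x)\bar f(y)$ and over $\partial\Omega$, and then over $t>0$ or $t<0$. The divergence integrates to zero. The boundary terms in $t$ vanish at infinity because $n\ge2$, and at zero by integration by parts in $x$, as in (4). This proves (13) and, by (6), also (14). ∎

## 4. The plane: proof of Theorem 1(a)

Let $\partial\Omega$ be smooth with positive curvature. Let $\vartheta$ be the angle of $\nu$, so that $\kappa\,d\sigma=d\vartheta$.

**Step 1: positivity.** Write $\zeta_X=d_X+ia_X=re^{i\alpha}$, with $|\alpha|<\pi/2$. Then $P=|\zeta_X+\bar\zeta_Y|^2$, and (11) gives
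$$
T=\operatorname{Re}\frac{4\zeta_X\bar\zeta_Y}{(\zeta_X+\bar\zeta_Y)^2}=4\operatorname{Re}\int_0^\infty\zeta_Xe^{-k\zeta_X}\,\overline{\zeta_Ye^{-k\zeta_Y}}\;k\,dk .
$$
So $T$ is a positive semidefinite kernel, and the inner double integral in $\tau$ is nonnegative for every $s$. Dropping $\operatorname{sgn}s$ and applying Fourier inversion in $r^2$, we obtain
$$
|\tau_{z,e}(f)|\le\frac1{8\pi}\int_0^\infty\!\!\iint\frac{|f(r,\alpha)||f(r,\alpha')|}{\cos^2\frac{\alpha+\alpha'}2}\,d\alpha\,d\alpha'\,r\,dr .
$$
Here $f$ is written in the polar coordinates $(r,\alpha)$ about $z$. Introduce $\beta$ by $\sinh\beta=\tan\alpha$. Then $d\beta=d\alpha/\cos\alpha$, and for two points on the same circle,
$$
\cosh^2\frac{\beta-\beta'}2=\frac{\cos^2\frac{\alpha+\alpha'}2}{\cos\alpha\cos\alpha'}=\frac P{4d_Xd_Y}. \tag{15}
$$
The angular kernel becomes $\operatorname{sech}^2\frac{\beta-\beta'}2\,d\beta\,d\beta'$.

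**Step 2: Schur's test on each circle.** Fix $z$ and $r$. Let $(\beta_-,\beta_+)$ be the smallest interval containing the parameters of all points of the circle that lie in $\Omega$. It is bounded, by strict convexity. Put
$$s_\pm=\tanh\frac{|\beta_\pm-\beta|}2.$$
These are functions of $z$ and $x\in\Omega$. Shift $\beta$ so that $\beta_-=-\beta_+$, and use the test function
$$
h(\beta)=\cosh\frac\beta2\,\Big(\sinh\frac{\beta_+-\beta}2\,\sinh\frac{\beta-\beta_-}2\Big)^{-1/2}.
$$
With $v=\tanh\frac{\beta'-\beta}2$, the addition formulas give
$$
\begin{aligned}\int_{\beta_-}^{\beta_+}\operatorname{sech}^2\frac{\beta-\beta'}2\,\frac{h(\beta')}{h(\beta)}\,d\beta'&=2\sqrt{s_+s_-}\int_{-s_-}^{s_+}\frac{1+v\tanh(\beta/2)}{\sqrt{(s_+-v)(s_-+v)}}\,dv\\&=2\pi\sqrt{s_+s_-}\Big(1+\frac{s_+-s_-}2\tanh\frac\beta2\Big).\end{aligned}
$$
This is at most $2\pi\sqrt{s_+s_-}$, because $\beta$ and $s_+-s_-$ have opposite signs. Schur's test and (14) yield
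$$
|\langle Kf,f\rangle|\le\frac14\int_\Omega W(x)|f(x)|^2dx,\qquad W(x)=\int_0^{2\pi}\frac{|z-x|}{d_z(x)}\sqrt{s_+s_-}\,d\vartheta. \tag{16}
$$

**Step 3: $W(x)\le2\pi$.** Translate so that $x=0$. The point $q=\nu/d_z(0)$ traces the boundary of the polar body
$$\Omega^\circ=\{p:p\cdot y\le1\text{ for all }y\in\Omega\}.$$
Its arclength element is $dl=|z|\,d_z(0)^{-2}d\vartheta$. Hence
$$W(0)=\oint\frac{\sqrt{s_+s_-}}{|q|}\,dl .$$

The inversion $\iota(y)=2y/|y|^2$ satisfies
$$
|\iota(y)-p|^2=|p|^2+4(1-p\cdot y)/|y|^2. \tag{17}
$$
It maps the circle about $z$ through $0$ to the line $\{\eta:\eta\cdot z=1\}$, which contains $q$. Let $\beta$ be the parameter of $0$, and $\beta'$ that of another point $y$ of this circle with $d_z(y)>0$. Then (15) and (17) give
$$|\iota(y)-q|=|q|\coth\frac{|\beta-\beta'|}2 .$$
Let $y_\pm\in\overline\Omega$ be the points with parameters $\beta_\pm$. The image of the arc from $y_-$ through $0$ to $y_+$ passes through infinity and avoids $q$. Thus $\iota(y_\pm)$ lie on opposite sides of $q$, at distances $|q|/s_\pm$.

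For any $p\in\Omega^\circ$, (17) shows that both points $\iota(y_\pm)$ lie outside the open disc with centre $p$ and radius $|p|$. The intersecting chords theorem gives
$$
\frac{|q|^2}{s_+s_-}\ge|p|^2-|p-q|^2\qquad(p\in\Omega^\circ). \tag{18}
$$
(If $q$ is outside that disc, this is trivial.)

Parametrize $\partial\Omega^\circ$ periodically by arclength as $q(l)$, with outer normal $\mathbf n$ and curvature $\kappa^\circ>0$. The map
$$\Phi(l)=l-q(l)\cdot q'(l)$$
has derivative $\kappa^\circ\,q\cdot\mathbf n>0$, so it reparametrizes the curve. Chords are no longer than arcs, so $|q(\Phi(l))-q(l)|\le|q(l)\cdot q'(l)|$.

Apply (18) at the point $q(\Phi(l))$ with $p=q(l)$. Its right side is at least $(q(l)\cdot\mathbf n(l))^2$. Therefore
$$
W(0)\le\oint\frac{\Phi'(l)}{q(l)\cdot\mathbf n(l)}\,dl=\oint\kappa^\circ dl=2\pi .
$$
With (16), this proves $\|K\|\le\pi/2$. ∎

## 5. Three dimensions: proof of Theorem 1(b)

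We first dominate $K$ by a sum of positive forms, one for each dyadic cube. Each form is small on sets of small diameter in a suitable norm. A counting argument then makes the sum over all scales converge.

Let $\partial\Omega$ be smooth with positive curvature. An absolute constant $\Lambda\ge48$ will be fixed in Lemma 8. Constants $C$, and those implicit in $\approx$, may depend on $\Lambda$ but never on $\Omega$.

For a dyadic cube $J$, let $c_J$ be its centre, $\ell_J$ its side length, and $kJ$ its open concentric dilate. Put
$$T^J_{z,e}=T_{z,e}(z-c_J,z-c_J),\qquad[F]_z^2=\int_{\mathbb R}|U_F(z,t)|^2dt .$$
For $F\in C_c^\infty(3J)$, define
$$
M_J(F)=\int_{\{z\in\partial\Omega:\ d_z(c_J)>\Lambda\ell_J\}}\sum_j\kappa_jT^J_{z,e_j}\,[F]_z^2\,d\sigma(z).
$$

**Lemma 7 (localization).** *For $f\in C_c^\infty(\Omega)$ there are functions $f_{J,\mu}\in C_c^\infty(3J)$, $\mu\in\mathbb Z^3$, with $|f_{J,\mu}|\le|f|$ and*
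$$|\langle Kf,f\rangle|\le C\sum_J\sup_\mu M_J(f_{J,\mu}).$$

*Proof.* Choose $\theta_J\in C_c^\infty(3J)$ with $0\le\theta_J\le1$ and $\theta_J=1$ on $2J$. Set $f_{J,\mu}=e^{2\pi i\mu\cdot x/(3\ell_J)}\theta_Jf$. We estimate $\tau_{z,e}(f)$ for fixed $z$ and $e$.

*Reduction to an angular kernel.* Write $X=r\omega$ and $Y=r'\omega'$ with unit vectors $\omega,\omega'$. Since $P(X,Y)=rr'P(\omega,\omega')+(r-r')^2$, formula (11) shows that $T(X,Y)-T(\omega,\omega')$ vanishes to second order at $r=r'$. For $n=3$, the $s$-integral in $\tau$ is a multiple of the Dirac derivative $\delta'(r^2-r'^2)$, which annihilates such terms. We may therefore replace $T(X,Y)$ by $T(\omega,\omega')$ in $\tau$.

*Angular decomposition.* Take a Whitney covering of the hemisphere $\{\omega\cdot\nu>0\}$ by caps $W$ with centres $\omega_W$ and radii $h_W/10$, where $h_W=\omega_W\cdot\nu$. Let $\chi_W$ be an associated smooth partition of unity. Call $\phi$ a *bump on $W$* if it is smooth, supported in $W$, and satisfies $|\nabla^k\phi|\le h_W^{-k}$ for $0\le k\le4$. Regard $\phi$ as a function of $x$ through $\omega$. With $w_W=w_{\omega_W}$, put
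$$
A_W=\frac{w_W}{h_W}\sup_{\phi\text{ bump on }W}[\phi f]_z,\qquad P_{WW'}=|\omega_W-\omega_{W'}|^2+(h_W+h_{W'})^2 .
$$
On $2W\times2W'$ we have $P\approx P_{WW'}$. By (12), a Fourier expansion in local coordinates gives
$$
\chi_W(\omega)\chi_{W'}(\omega')T(\omega,\omega')=\frac{w_Ww_{W'}}{P_{WW'}}\sum_kc_k\,\phi_k(\omega)\overline{\tilde\phi_k(\omega')},\qquad\sum_k|c_k|\le C,
$$
with bumps $\phi_k$ on $W$ and $\tilde\phi_k$ on $W'$. Cauchy–Schwarz in $t$ yields
$$
|\tau_{z,e}(f)|\le C\sum_{W,W'}\frac{h_Wh_{W'}}{P_{WW'}}A_WA_{W'}.
$$
For dyadic $h$, the caps with $h\le h_{W'}<2h$ lie along the equator, boundedly many per arc of length $h$. The sum of $1/P_{WW'}$ over these caps is thus at most $C/(h(h+h_W))$. It follows that
$$
\sum_{W'}\frac{h_Wh_{W'}}{P_{WW'}}h_{W'}^{1/2}\le C\sum_{h\text{ dyadic}}\frac{h_Wh^{1/2}}{h+h_W}\le Ch_W^{1/2}.
$$
By Schur's test,
$$|\tau_{z,e}(f)|\le C\sum_WA_W^2. \tag{19}$$

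*Radial decomposition.* Let $G$ be the density of the push-forward of $F\,dx$ under $x\mapsto|z-x|^2$. Up to absolute constant factors, $[F]_z^2$ equals both
$$
\int_{\mathbb R}|s||\hat G(s)|^2ds\qquad\text{and}\qquad\iint_{\mathbb R^2}\frac{|G(\rho)-G(\rho')|^2}{(\rho-\rho')^2}\,d\rho\,d\rho' .
$$
Suppose that each sphere about $z$ meets at most $N$ of the supports of functions $F_i$. For each pair $\rho,\rho'$, at most $2N$ of the differences $G_i(\rho)-G_i(\rho')$ are then nonzero. Hence
$$\Big[\sum_iF_i\Big]_z^2\le2N\sum_i[F_i]_z^2. \tag{20}$$

Let $\mathcal W(z)$ consist of the dyadic cubes with $\Lambda\ell_J<d_z(c_J)\le4\Lambda\ell_J$. They cover the half-space $\{d_z>0\}$, and their doubles have bounded overlap. Take a partition of unity $\psi_J\in C_c^\infty(2J)$ on this half-space, with $|\nabla^k\psi_J|\le C\ell_J^{-k}$ for $k\le4$.

If $2J$ meets the cone $\{z-r\omega:r>0,\ \omega\in W\}$ at distance $r$ from $z$, then $\ell_J\approx rh_W$ and $w_W^2/h_W^2\approx T^J_{z,e}$. So, for a bump $\phi$ on $W$, inequality (20) applies to $\phi f=\sum_J\psi_J\phi f$ with $N\le C$.

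Moreover, $|\nabla^k(\psi_J\phi)|\le C\ell_J^{-k}$ for $k\le4$. The Fourier coefficients of $\psi_J\phi$ on $3J$ are therefore at most $C(1+|\mu|)^{-4}$, and
$$[\psi_J\phi f]_z^2\le C\sum_\mu(1+|\mu|)^{-4}[f_{J,\mu}]_z^2 .$$
Each $2J$ meets boundedly many of the cones. Thus (19) gives
$$
|\tau_{z,e}(f)|\le C\sum_{J\in\mathcal W(z)}T^J_{z,e}\sum_{\mu\in\mathbb Z^3}(1+|\mu|)^{-4}[f_{J,\mu}]_z^2 .
$$
Insert this in (14), noting that $f_{J,\mu}$ does not depend on $z$ or $e$. ∎

For $x\in\mathbb R^3$ and $\ell>0$, define the convex set of approximate normals
$$
N(x,\ell)=\{\eta\in\mathbb B:\ \eta\cdot(y-x)\le\ell\text{ for all }y\in\Omega\}.
$$
It contains a neighbourhood of $0$ and increases with $\ell$. Put
$$N_J=N(c_J,\Lambda\ell_J),\qquad|v|_J=\frac1{\Lambda\ell_J}\sup_{\eta\in N_J}|\eta\cdot v| .$$
Then $|\cdot|_J$ is a norm, and $|v|_J\le|v|/(\Lambda\ell_J)$.

**Lemma 8 (small sets).** *If $\Lambda$ is a sufficiently large absolute constant, the seminorm $M_J^{1/2}$ extends continuously to $L^2(3J)$. If $F\in L^2(3J)$ vanishes outside a set of $|\cdot|_J$-diameter at most $\varepsilon$, then $M_J(F)\le C\varepsilon\|F\|^2$.*

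*Proof.* By density and enlargement of the set, it suffices to treat $F\in C_c^\infty(O)$, where $O\subset3J$ is open and has $|\cdot|_J$-diameter $\varepsilon$. Necessarily $\varepsilon\le6/\Lambda$.

Let $\Omega_J$ be the convex hull of $\Omega$ and the open ball $B(c_J,\Lambda\ell_J)$. Both sets are outer parallel bodies with a common small radius. Hence so is $\Omega_J$, and its boundary is $C^{1,1}$. Let $Q_J$ be the form $Q$ for $\Omega_J$.

Since $N_J=\Lambda\ell_J(\Omega_J-c_J)^\circ$, the unit ball $\mathbb B_J$ of $|\cdot|_J$ satisfies $c_J+\mathbb B_J\subset\overline{\Omega_J}$. For $x_0\in O$ we get $x_0+\frac12\mathbb B_J\subset\overline{\Omega_J}$. John's theorem gives a centred ellipsoid $\mathcal E$ with $\mathcal E\subset\frac12\mathbb B_J\subset2\mathcal E$. Then $O\subset x_0+4\varepsilon\mathcal E$, and $4\varepsilon\le1/2$. Lemma 5 gives
$$|Q_J(F)|\le8\varepsilon\|F\|^2\qquad(F\in C_c^\infty(O)). \tag{21}$$

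We compare $Q_J$ with the positive form
$$
M^+(F)=\int_{\partial\Omega_J}\sum_j\kappa_jT^J_{z,e_j}\int_0^\infty|U_F(z,t)|^2dt\,d\sigma(z),
$$
where normals and curvatures are those of $\Omega_J$. Let $M^*$ be its supremum over $F\in C_c^\infty(O)$ with $\|F\|=1$. This is finite: the weights are bounded, Lemma 5 controls $t\le1$, and $|U_F|\le t^{-3/2}\|F\|_{L^1}$ controls $t\ge1$.

On $\partial\Omega_J$ we have $d_z(c_J)\ge\Lambda\ell_J$. Consider $T_{z,e}(z-x,z-y)/T^J_{z,e}-1$ on $4J\times4J$, rescaled to unit size. By (12), this function and its derivatives up to order seven are $O(1/\Lambda)$, with absolute constants. After a cutoff, it has on $3J\times3J$ an expansion in exponentials $\mathsf e_\mu(x)=e^{2\pi i\mu\cdot x/(4\ell_J)}$:
$$
\sum_{\mu,\mu'}c_{\mu\mu'}(z,e)\,\mathsf e_\mu(x)\overline{\mathsf e_{\mu'}(y)},\qquad\sum_{\mu,\mu'}\sup_{z,e}|c_{\mu\mu'}|=O(1/\Lambda).
$$
Fix $\Lambda$ so that the last sum is at most $1/2$. Multiplication by $\mathsf e_\mu$ preserves supports and norms. So (13) and Cauchy–Schwarz give $|Q_J(F)-M^+(F)|\le\frac12M^*\|F\|^2$. With (21), this yields $M^*\le16\varepsilon$.

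The set $\{z\in\partial\Omega:d_z(c_J)>\Lambda\ell_J\}$ is a relatively open part of both boundaries. Hence $M_J(F)\le M^+(F)+M^+(\bar F)\le32\varepsilon\|F\|^2$. ∎

The next lemma uses the principle of quantitative differentiation, that a bounded monotone quantity changes appreciably at only a few scales; compare [CN].

**Lemma 9 (counting scales).** *There are integers $m(x,\ell)\ge0$, defined for $x\in\Omega$ and $\ell\in2^{\mathbb Z}$ and measurable in $x$, with the following properties.*

*(i) For every $x$, $\sum_\ell2^{-m(x,\ell)/2}\le C$.*

*(ii) For every $J$ and $m$, the set $E_{J,m}=\{x\in3J\cap\Omega:m(x,\ell_J)=m\}$ is covered by at most $C$ balls of $|\cdot|_J$-radius $C2^{-m}$.*

*Proof.* Put $V_m(x,\ell)=\operatorname{vol}(N(x,\ell)+2^{-m}\mathbb B)$. Let $m(x,\ell)$ be the largest $m\ge0$ for which
$$V_m(x,2^{-m}\ell)\ge\tfrac12V_m(x,\ell). \tag{22}$$
This holds for $m=0$. It fails for large $m$, since the left side tends to zero at an interior point $x$, while $V_m(x,\ell)\ge\operatorname{vol}N(x,\ell)>0$.

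(i) For $k\ge1$, the function $\varphi(\ell)=\log_2V_k(x,\ell)$ is nondecreasing, with total increase at most $3(k+1)$. Therefore
$$\sum_{\ell\in2^{\mathbb Z}}\big(\varphi(\ell)-\varphi(2^{-k}\ell)\big)\le3k(k+1).$$
Each $\ell$ with $m(x,\ell)=k-1$ contributes more than $1$, because (22) fails for $k$. There are thus at most $3k(k+1)$ such $\ell$, and (i) follows.

(ii) Write $\ell=\ell_J$. For $x\in3J$ we have $|x-c_J|\le3\ell$, so $N(x,\ell)\subset N_J\subset2\Lambda N(x,\ell)$. Put
$$Z=N_J+2^{-m}\mathbb B,\qquad Z_x=N(x,2^{-m}\ell)+2^{-m}\mathbb B\subset Z .$$
For $x\in E_{J,m}$, (22) gives $\operatorname{vol}Z_x\ge c_0\operatorname{vol}Z$, where $c_0=\frac12(2\Lambda)^{-3}$.

Let $x,y\in E_{J,m}$ be distinct. Since $|x-y|\le6\ell$, every $\eta\in Z_x\cap Z_y$ satisfies $|\eta\cdot(x-y)|\le7\cdot2^{-m}\ell$. The range of $\eta\cdot(x-y)$ over $Z$ has length at least $\Lambda\ell|x-y|_J$.

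The volume of a convex body in $\mathbb R^3$ is at least one third of its width in a given direction times its largest section perpendicular to that direction. Hence
$$
\operatorname{vol}(Z_x\cap Z_y)\le\frac{42\cdot2^{-m}}{\Lambda|x-y|_J}\operatorname{vol}Z\le\frac{2^{-m}}{|x-y|_J}\operatorname{vol}Z .
$$
Let $p=\lceil2/c_0\rceil$. If $E_{J,m}$ contained $p$ points at mutual $|\cdot|_J$-distance at least $p^22^{-m}$, Bonferroni's inequality would give
$$1\ge pc_0-\binom p2p^{-2}\ge\frac32,$$
which is absurd. So a maximal separated set has fewer than $p$ points, and it provides the covering. ∎

**Completion of the proof.** Let $F=f_{J,\mu}$. Split $F$ according to the sets $E_{J,m}$, and then into boundedly many disjoint pieces using Lemma 9(ii). The triangle inequality, Lemma 8 and Cauchy–Schwarz give
$$
M_J(F)^{1/2}\le C\sum_m2^{-m/2}\|1_{E_{J,m}}F\|\le C\Big(\int_{3J\cap\Omega}2^{-m(x,\ell_J)/2}|f|^2dx\Big)^{1/2}.
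$$
At each scale the cubes $3J$ have bounded overlap. Lemmas 7 and 9(i) therefore yield
$$
|\langle Kf,f\rangle|\le C\int_\Omega|f(x)|^2\sum_{\ell\in2^{\mathbb Z}}2^{-m(x,\ell)/2}\,dx\le C\|f\|^2 .\qquad∎
$$

## 6. Remaining proofs

**Proof of Theorem 1(d).** Let $[s_0(\theta),s_1(\theta)]$ be the range of $\theta\cdot x$ on $\overline\Omega$, and put $\rho(s)=\sqrt{(s_1-s)(s-s_0)}$. By the Morse lemma at the two points of tangency, the Radon transform of $1_\Omega$ equals $\rho^{n-1}$ times a function smooth on $[s_0,s_1]$, with bounds uniform in $\theta$.

For odd $n$, this shows that $\partial_s^nA$ is bounded on $(s_0,s_1)$. For even $n$, write the Radon transform as $\rho g$ with $g$ smooth. Its Hilbert transform on $(s_0,s_1)$ is
$$
\Big(s-\frac{s_0+s_1}2\Big)g(s)+\frac1\pi\int_{s_0}^{s_1}\rho(t)\frac{g(t)-g(s)}{s-t}\,dt,
$$
which is again smooth up to the endpoints.

In both cases the kernel in (1) is $O(|x-y|^{1-n})$ on $\Omega\times\Omega$. So $K$ is compact, and it is skew-adjoint by (5). ∎

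**Proof of Theorem 2.** Skew-adjointness gives $\|(a I\pm K_D)g\|^2=a^2\|g\|^2+\|K_Dg\|^2$ for real $a$. Since $1_D\mathcal B(\partial_\nu u_f)=(I-K_D)f$, this proves (3).

The rest is the standard relaxed Richardson iteration. The operator $G=(\gamma^2I+K_D)/(1+\gamma^2)$ satisfies
$$\|G\|^2\le\frac{\gamma^2}{1+\gamma^2}<1,\qquad I-G=\frac{I-K_D}{1+\gamma^2}.$$
Thus $I-K_D$ is invertible, and the first $m$ terms of (2) sum to $f-G^mf$. ∎

**Proof of Corollary 3.** For (i), identity (8) gives
$$
\langle\nabla\cdot\mathcal B(\nu u_f),g\rangle=-2\int_0^\infty\!\!\int_{\partial\Omega}u_f\,\partial_\nu\bar v_g=\langle f+Kf,g\rangle .
$$

For (ii), the form $\langle\mathcal B(bu_f),g\rangle=2\iint b\,u_f\bar v_g$ is skew-Hermitian for the same reason as (5). By (9) and Plancherel's theorem,
$$
|\langle\mathcal B(bu_f),f\rangle|\le\|b\|_\infty\int_{\mathbb R}\int_{\partial\Omega}|U_f|^2=\pi\|b\|_\infty\int_0^\infty\|\alpha(\cdot,k)\|_{L^2(\partial\Omega)}^2\frac{dk}k .
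$$
For $k\le1$, use $|\alpha|\le C_\Omega k^{n-1}\|f\|$. For $k\ge1$, use the Agmon–Hörmander estimate [AH] in the form
$$\|\alpha(\cdot,k)\|_{L^2(\Omega)}^2+k^{-2}\|\nabla\alpha(\cdot,k)\|_{L^2(\Omega)}^2\le C_\Omega\int_{|\xi|=k}|\hat f|^2d\sigma,$$
together with the trace inequality $\|\alpha\|_{L^2(\partial\Omega)}^2\le C_\Omega\|\alpha\|_{L^2(\Omega)}\|\alpha\|_{H^1(\Omega)}$. The integral is then at most $C_\Omega\|f\|^2$.

In both cases the remainder is bounded and skew-adjoint, so the proof of Theorem 2 applies. ∎

## References

[AgK] M. Agranovsky, P. Kuchment, *Uniqueness of reconstruction and an inversion procedure for thermoacoustic and photoacoustic tomography*, arXiv:0706.0598.

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

[AK] M. Agranovsky, L. Kunyansky, *On the exactness of the universal backprojection formula for the spherical means Radon transform*, arXiv:2207.08262.

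[BW] M. Born, E. Wolf, *Principles of Optics*, 7th ed., Cambridge University Press, 1999.

[CN] J. Cheeger, A. Naber, *Lower bounds on Ricci curvature and quantitative behavior of singular sets*, Invent. Math. 191 (2013), 321–339.

[DH1] F. Dreier, M. Haltmeier, *Recovering the initial data of the wave equation from Neumann traces*, SIAM J. Math. Anal. 53 (2021).

[DH2] F. Dreier, M. Haltmeier, *Photoacoustic inversion formulas using mixed data on finite time intervals*, arXiv:2111.02262.

[H] M. Haltmeier, *Universal inversion formulas for recovering a function from spherical means*, SIAM J. Math. Anal. 46 (2014), 214–232.

[Ku] L. Kunyansky, *Reconstruction of a function from its spherical (circular) means with the centers lying on the surface of certain polygons and polyhedra*, Inverse Problems 27 (2011), 025012.

[Na] F. Natterer, *Photo-acoustic inversion in convex domains*, Inverse Probl. Imaging 6 (2012).

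[P] V. Palamodov, *A uniform reconstruction formula in integral geometry*, arXiv:1111.6514.

[SU] P. Stefanov, G. Uhlmann, *Thermoacoustic tomography with variable sound speed*, Inverse Problems 25 (2009), 075011.
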